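\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Definition,sibling=theorem]{definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mdcut}{\textsc{Max-DiCut}}
\newcommand{\Sel}{\mathsf{S}}
\newcommand{\PL}{\mathsf{PLSigmoid}}
\newcommand{\Obl}[1]{\mathcal{O}_{#1}}
\renewcommand{\deg}{\mathsf{deg}}
\newcommand{\dout}{\mathsf{outdeg}}
\newcommand{\din}{\mathsf{indeg}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\bias}{\mathsf{bias}}
\newcommand{\clip}{\mathsf{clip}}
\newcommand{\charge}{\mathsf{charge}}

\title{Oblivious Algorithms for Maximum Directed Cut:\\ Short Proofs of Upper and Lower Bounds}
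\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{oblivious algorithm} for the \emph{maximum directed cut} (\mdcut) problem chooses the side of each vertex independently, with a probability that depends only on the normalized difference between the vertex's out-degree and in-degree. Hwang, Singer, and Velusamy showed that some such algorithm has approximation ratio at least $0.485359$, and that no antisymmetric one exceeds $0.4889$. Their proof of the first bound solves a linear program on $503$ bias classes by computer.

We give short proofs of both bounds that can be checked by hand, and the constants improve. The ratio $(3+2\sqrt2)/12>0.4857$ follows by summing a sign inequality over the vertices and completing a square on each edge. The limit $134/275<0.4873$ for antisymmetric algorithms follows from three graphs, each with integer weights and at most six vertices.
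\end{abstract}

\section{Introduction}

This paper simplifies the analysis of oblivious algorithms for \mdcut. We start with an informal account; the definitions are in \S\ref{sec:prelim}.

\subsection{Background: Oblivious algorithms and computer-assisted bounds}

In \mdcut, we label the vertices of a weighted directed graph with $0$ and $1$ so as to maximize the weight of the edges that lead from a $1$ to a $0$. The \emph{bias} of a vertex is its out-degree minus its in-degree, divided by their sum. A \emph{selection function} $\Sel:[-1,1]\to[0,1]$ specifies the oblivious algorithm $\Obl{\Sel}$, which gives a vertex of bias $t$ the label $1$ with probability $\Sel(t)$. We write $\alpha(\Obl{\Sel})$ for its approximation ratio, and call $\Sel$ \emph{antisymmetric} if $\Sel(-t)=1-\Sel(t)$ for all $t$.

Feige and Jozeph~\cite{FJ15} introduced these algorithms. They found one with ratio $0.483$, and proved that antisymmetric ones cannot exceed $0.4899$. Singer~\cite{Sin23} raised the first constant to $0.4844$. The main result of Hwang, Singer, and Velusamy~\cite{HSV24} improves both sides. Like them, we call an algorithmic guarantee an \emph{upper bound} and an impossibility result a \emph{lower bound}.

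\begin{theorem}[Prior upper bound, {\cite[Thm.~1.5]{HSV24}}]\label{thm:hsv-ub}
Some selection function $\Sel$ satisfies $\alpha(\Obl{\Sel})\ge 0.485359$.
\end{theorem}

\begin{theorem}[Prior lower bound, {\cite[Thm.~1.8]{HSV24}}]\label{thm:hsv-lb}
All antisymmetric selection functions $\Sel$ satisfy $\alpha(\Obl{\Sel})\le 0.4889$.
\end{theorem}

These are recorded as the best known bounds in~\cite{Sin25}, and we know of no later improvement or alternative proof.\footnote{We quote the constants from the theorem statements. The proofs in~\cite{HSV24} end with the slightly weaker values $0.485275$ and $0.48898$. Our results imply the theorems as stated.}

The proof of Theorem~\ref{thm:hsv-ub} starts from a \emph{piecewise linear (PL) sigmoid} $\PL_b$, which rises linearly from $0$ to $1$ on $[-b,b]$. It takes $b=149/309$ and passes to a step function with $503$ bias classes. The ratio of this step function is the value of a linear program (LP) from~\cite{FJ15,Sin23} with about half a million variables, which is solved by computer. The proof of Theorem~\ref{thm:hsv-lb} maximizes a bivariate quadratic arising from an eight-vertex graph, whose thirteen edge weights come from another LP.

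\subsection{Results}

We analyze the continuous sigmoid directly, with no discretization and no LP. The following theorem implies Theorem~\ref{thm:hsv-ub}.

\begin{restatable}[Upper bound]{theorem}{thmub}\label{thm:ub}
For $b=3/(2+3\sqrt2)$,
\[ \alpha(\Obl{\PL_b})\ \ge\ \frac{3+2\sqrt2}{12}\ =\ 0.485702\ldots \]
\end{restatable}

Our second theorem implies Theorem~\ref{thm:hsv-lb}. Its proof only asks whether $\Sel(1/11)$ and $\Sel(1/5)$ exceed $3/5$.

\begin{restatable}[Lower bound for antisymmetric selection]{theorem}{thmlb}\label{thm:lb}
All antisymmetric selection functions $\Sel$ satisfy
\[ \alpha(\Obl{\Sel})\ \le\ \frac{134}{275}\ =\ 0.487272\ldots \]
\end{restatable}

As a by-product, we determine the ratio of $\PL_{1/2}$, the function discretized in~\cite{FJ15,Sin23}. The inequality ``$\le$'' below is from~\cite[proof of Thm.~1.6]{HSV24}.

\begin{restatable}[Exact ratio for intercept $1/2$]{theorem}{thmhalf}\label{thm:half}
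$\alpha(\Obl{\PL_{1/2}})=6\sqrt2-8=0.485281\ldots$
\end{restatable}

We do not revisit the two other lower bounds in~\cite{HSV24}, namely $0.486$ for PL sigmoids and $0.4955$ for arbitrary selection functions.

\subsection{Motivations and related techniques}

\paragraph{Streaming applications.} Oblivious algorithms with ratio above $4/9$ underlie several streaming algorithms for \mdcut~\cite{SSSV23a,SSSV23b,KPV23}. Those works take their constants from a computer calculation. Theorem~\ref{thm:ub} gives a better constant with a proof that can be read in full. A remark in \S\ref{sec:ub} converts it to the step functions that these applications use.

\paragraph{Dual certificates.} Our upper bound is an instance of weak LP duality, although the proof does not need that language. Feige and Jozeph~\cite{FJ15} pointed out that a dual solution of their LP certifies the ratio, and that checking one by hand is tedious even for three bias classes. The closest earlier argument is Singer's~\cite{Sin23}, which uses explicit dual solutions for three classes to get slightly above $4/9$ without a computer. Our contribution is a multiplier that works for all biases at once: it is an affine function of the vertex's selection probability and its label in an optimal cut. Its sign is controlled by the one-dimensional case of the standard obtuse-angle inequality for projection onto a convex set.

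\paragraph{Hard instances.} Our lower bound follows the plan of~\cite{FJ15}, in which one graph punishes a selection function for staying near $1/2$ and another punishes it for moving away. Our graphs are reweightings of their $G_2$ and $G_1$. As in~\cite{HSV24}, two nonzero biases occur, up to sign. The difference is that the antisymmetric bounds in both papers use one fixed graph, whereas we choose the graph after seeing $\Sel$. (Both papers use such case distinctions for other bounds.) A fixed graph also limits random mixtures of antisymmetric algorithms, about which we make no claim.

\subsection{Structure of the paper}

After the definitions in \S\ref{sec:prelim}, we prove Theorem~\ref{thm:ub} in \S\ref{sec:ub} and Theorem~\ref{thm:lb} in \S\ref{sec:lb}. These two sections are independent, and neither uses an outside result. Theorem~\ref{thm:half} is proved in \S\ref{sec:half}.

\section{Preliminaries}\label{sec:prelim}

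We follow the notation of~\cite{HSV24}.

\begin{definition}[Graphs and bias]
A \emph{graph} $G=(V,w)$ consists of a finite set $V$ and weights $w(u,v)\ge0$ on ordered pairs, with $w(v,v)=0$ and total weight $m_G>0$. Put
\[ \dout(v)=\sum_u w(v,u),\qquad \din(v)=\sum_u w(u,v),\qquad \deg(v)=\dout(v)+\din(v). \]
We discard vertices of degree zero and set $\bias(v)=(\dout(v)-\din(v))/\deg(v)$.
\end{definition}

\begin{definition}[Cuts and approximation]
A \emph{cut} $x\in\{0,1\}^V$ \emph{satisfies} the edge $(u,v)$ if $x_u=1$ and $x_v=0$. The optimal value of $G$ and the expected value obtained by $\Obl{\Sel}$ are
\begin{align*}
\val_G&=\max_{x\in\{0,1\}^V}\frac1{m_G}\sum_{u,v}w(u,v)\,x_u(1-x_v),\\
\Obl{\Sel}(G)&=\frac1{m_G}\sum_{u,v}w(u,v)\,\Sel(\bias(u))\bigl(1-\Sel(\bias(v))\bigr).
\end{align*}
The \emph{approximation ratio} is $\alpha(\Obl{\Sel})=\inf_G \Obl{\Sel}(G)/\val_G$.
\end{definition}

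\begin{definition}[PL sigmoids]
Let $\clip(y)=\max\{-1,\min\{1,y\}\}$. For $0<b\le1$, define
\[ \PL_b(t)=\frac{1+\clip(t/b)}2. \]
\end{definition}

\section{Upper bound by completing squares (Theorem~\ref{thm:ub})}\label{sec:ub}

We recall the statement to be proved.

\thmub*

We reduce it to two quadratic inequalities in one variable.

\begin{lemma}\label{lem:main}
Let $k\ge1$, $r\in[0,1]$, and $\beta\ge0$. Suppose that for every real $d$,
\begin{align}
d^2-(k-2)d+2+r(2k-d)&\ \ge\ 8\beta,\label{eq:plus}\\
d^2-(k-2)d+2-r(2k-d)&\ \ge\ 0.\label{eq:minus}
\end{align}
Then $\alpha(\Obl{\PL_{1/k}})\ge\beta$.
\end{lemma}

\begin{proof}
Fix a graph $G$ and an optimal cut $x$. For each vertex $v$, put
\[ z_v=2x_v-1\in\{-1,1\},\qquad s_v=\clip(k\,\bias(v))\in[-1,1]. \]
The algorithm satisfies the edge $(u,v)$ with probability $P(u,v)=(1+s_u)(1-s_v)/4$.

\medskip\noindent\emph{Vertices.} Every vertex obeys
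\begin{equation}\label{eq:sign}
(s_v-rz_v)\bigl(k\,\bias(v)-s_v\bigr)\ \ge\ 0.
\end{equation}
Indeed, if the second factor is positive then $s_v=1\ge rz_v$, and if it is negative then $s_v=-1\le rz_v$. By the definition of bias,
\[ \deg(v)\bigl(k\,\bias(v)-s_v\bigr)=(k-s_v)\,\dout(v)-(k+s_v)\,\din(v). \]
So multiplying \eqref{eq:sign} by $\deg(v)$, summing over $v$, and grouping the terms by edge gives
\begin{equation}\label{eq:sum}
\sum_{u,v}w(u,v)\,\charge(u,v)\ \ge\ 0,
\end{equation}
where
\[ \charge(u,v)=(s_u-rz_u)(k-s_u)-(s_v-rz_v)(k+s_v). \]

\medskip\noindent\emph{Edges.} Fix an edge $(u,v)$, and let $d=s_u-s_v$ and $h=z_u(k-s_u)-z_v(k+s_v)$. Then
\[ 8P(u,v)=2+2d-2s_us_v\qquad\text{and}\qquad\charge(u,v)=kd-s_u^2-s_v^2-rh. \]
Subtracting,
\[ 8P(u,v)-\charge(u,v)=d^2-(k-2)d+2+rh. \]
The numbers $k-s_u$ and $k+s_v$ are nonnegative and add up to $2k-d$. Hence $h=2k-d$ if $x$ satisfies the edge, and $h\ge-(2k-d)$ otherwise. Applying \eqref{eq:plus} in the first case and \eqref{eq:minus} in the second, we get
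\[ 8P(u,v)\ \ge\ 8\beta\,x_u(1-x_v)+\charge(u,v). \]
Multiply by $w(u,v)/(8m_G)$ and sum over the edges. By \eqref{eq:sum}, $\Obl{\PL_{1/k}}(G)\ge\beta\,\val_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Take $k=1/b=\sqrt2+\frac23$ and $r=\frac{\sqrt2}3$, so that $2rk=\frac{12+4\sqrt2}9$. The left sides of \eqref{eq:plus} and \eqref{eq:minus} are, respectively,
\begin{align*}
d^2-\frac{4\sqrt2-4}3\,d+\frac{30+4\sqrt2}9&=\Bigl(d-\frac{2\sqrt2-2}3\Bigr)^2+\frac{6+4\sqrt2}3,\\
d^2+\frac{4-2\sqrt2}3\,d+\frac{6-4\sqrt2}9&=\Bigl(d+\frac{2-\sqrt2}3\Bigr)^2.
\end{align*}
Thus Lemma~\ref{lem:main} applies with $\beta=\frac18\cdot\frac{6+4\sqrt2}3=\frac{3+2\sqrt2}{12}$.
\end{proof}

\begin{remark}[Origin of the constants]
The two quadratics in Lemma~\ref{lem:main} are minimized at $d=a$ and $d=-c$, where $r=a+c$ and $k=2+a-c$. The second has minimum $0$ on the line $\sqrt2\,a+c=2-\sqrt2$. On that line the first has minimum $4-a^2-c^2$. We chose the point of the line nearest the origin.
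\end{remark}

\begin{remark}[Step functions]
Changing a selection function by at most $\delta$ at each point changes the probability of satisfying any edge by at most $2\delta$. A uniformly random cut shows that $\val_G\ge1/4$, so the ratio drops by at most $8\delta$. Now round the values of our sigmoid to the nearest multiple of $1/N$, with $N$ even and ties broken toward $1/2$. This gives an antisymmetric step function with ratio at least $(3+2\sqrt2)/12-4/N$, which exceeds $0.485359$ for $N\ge12000$.
\end{remark}

\section{Lower bound for antisymmetric selection (Theorem~\ref{thm:lb})}\label{sec:lb}

We turn to the second bound, whose proof uses the graphs in Figure~\ref{fig:graphs}.

\thmlb*

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  vtx/.style={draw,circle,minimum size=7mm},
  arc/.style={-{Latex[length=2.2mm]},thick},
  wt/.style={font=\small,fill=white,inner sep=2pt}]
\node at (-1.2,2.2) {$A_n$};
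\foreach \i in {1,...,4} {\node[vtx] (a\i) at ({2.4*(\i-1)},2.2) {$\i$};}
\draw[arc] (a1) to[bend left=30] node[wt] {$n$} (a2);
\draw[arc] (a2) to[bend left=30] node[wt] {$n$} (a1);
\draw[arc] (a2) to node[wt] {$1$} (a3);
\draw[arc] (a3) to[bend left=30] node[wt] {$n$} (a4);
\draw[arc] (a4) to[bend left=30] node[wt] {$n$} (a3);
\node at (-1.2,0) {$B$};
\foreach \i in {1,...,6} {\node[vtx] (b\i) at ({2.4*(\i-1)},0) {$\i$};}
\draw[arc] (b1) to[bend left=30] node[wt] {$75$} (b2);
\draw[arc] (b2) to[bend left=30] node[wt] {$50$} (b1);
\draw[arc] (b2) to node[wt] {$40$} (b3);
\draw[arc] (b3) to node[wt] {$48$} (b4);
\draw[arc] (b4) to node[wt] {$40$} (b5);
\draw[arc] (b5) to[bend left=30] node[wt] {$75$} (b6);
\draw[arc] (b6) to[bend left=30] node[wt] {$50$} (b5);
\end{tikzpicture}
\caption{In $A_n$, the path $1\to2\to3\to4$ has weights $n,1,n$, and the edges $2\to1$ and $4\to3$ have weight $n$. In $B$, the path $1\to\cdots\to6$ has weights $75,40,48,40,75$, and the edges $2\to1$ and $6\to5$ have weight $50$.}\label{fig:graphs}
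\end{figure}

\begin{proof}
Let $p=\Sel(1/11)$ and $q=\Sel(1/5)$. Antisymmetry gives $\Sel(0)=1/2$.

\medskip\noindent\textbf{Case 1: $p\le3/5$ or $q\le3/5$.}
The vertices of $A_n$ have biases $0,\frac1{2n+1},-\frac1{2n+1},0$, in order. The cut whose $1$-vertices are $\{2,4\}$ satisfies weight $2n+1$. Each of the two $2$-cycles contains a vertex that the algorithm labels by a fair coin, so each contributes $n/2$ in expectation. The middle edge contributes $\Sel(\frac1{2n+1})^2$. Taking $n=5$ and $n=2$, we obtain
\[ \alpha(\Obl{\Sel})\le\min\Bigl\{\frac{5+p^2}{11},\ \frac{2+q^2}5\Bigr\}. \]
If $p\le3/5$, the first term is at most $\frac{134}{275}$. If $q\le3/5$, the second is at most $\frac{59}{125}<\frac{134}{275}$.

\medskip\noindent\textbf{Case 2: $p>3/5$ and $q>3/5$.}
The vertices of $B$ have biases $\frac15,\frac1{11},\frac1{11},-\frac1{11},-\frac1{11},-\frac15$, in order. The cut whose $1$-vertices are $\{1,3,5\}$ satisfies weight $75+48+75=198$. The algorithm satisfies expected weight
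\[ 150\,q(1-p)+100\,p(1-q)+80\,p(1-p)+48p^2=(150-250p)\,q+180p-32p^2. \]
The coefficient of $q$ is negative, so this is at most its value at $q=3/5$, namely $90+30p-32p^2$. That expression decreases for $p\ge3/5$ and equals $96.48$ at $p=3/5$. Hence $\alpha(\Obl{\Sel})\le96.48/198=134/275$.
\end{proof}

\section{The sigmoid with intercept $1/2$ (Theorem~\ref{thm:half})}\label{sec:half}

Finally, we show that Lemma~\ref{lem:main} is tight for $k=2$.

\thmhalf*

\begin{proof}
Let $k=2$ and $r=6\sqrt2-8$, so that $r^2=8-16r$. The left sides of \eqref{eq:plus} and \eqref{eq:minus} are $(d-r/2)^2+8r$ and $(d+r/2)^2$. By Lemma~\ref{lem:main}, the ratio is at least $r$.

For the converse we use the two-vertex graph of~\cite{HSV24}, scaled so that $w(1,2)=8+r$ and $w(2,1)=8-r$. Its biases are $\pm r/8$, and its best cut has weight $8+r$. The algorithm satisfies expected weight
\[ (8+r)\Bigl(\frac{4+r}8\Bigr)^2+(8-r)\Bigl(\frac{4-r}8\Bigr)^2=4+\frac{r^2}2=8-8r=r(8+r). \qedhere \]
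\end{proof}

\end{document}
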